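# A short proof of Gordon's theorem on isospectral deformations of spheres and balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one explicit family of isospectral, pairwise non-isometric metrics on the unit ball and on the unit sphere of $\mathbf R^N$, for every $N\ge 8$. The family can be placed as close as desired to the standard metric. Isospectrality reduces to the transitivity of $SU(2)$ on the three-sphere, and a single integral of the scalar curvature distinguishes the metrics.

## Introduction

Can a nearly round sphere change its shape continuously while all the eigenvalues of its Laplacian stay fixed? The round sphere itself cannot [T]. Gordon [G2] proved that metrics arbitrarily close to it can, on spheres of dimension at least $8$. She proved the same for nearly flat metrics on balls of dimension at least $9$. The purpose of this note is to give a short, self-contained proof of her theorem, in the following form.

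**Theorem.** *(i) For each $n\ge7$, every $C^\infty$-neighborhood of the round metric on $S^n$ contains a smooth one-parameter family of isospectral, pairwise non-isometric metrics. In particular, there are such families with positive sectional curvature.*

*(ii) For each $N\ge 8$, every $C^\infty$-neighborhood of the flat metric on the closed unit ball of $\mathbf R^N$ contains a smooth one-parameter family of pairwise non-isometric metrics with the same Dirichlet spectrum and the same Neumann spectrum.*

One formula gives all the metrics. In coordinates $(z,u,y)$ on $\mathbf R^N=\mathbf C^2\times\mathbf C^2\times\mathbf R^{N-8}$, they are the restrictions to the ball and to its boundary of

$$
g_{\varepsilon,t}=|dz|^2+|dy|^2+\bigl|du_1+i\varepsilon u_1\operatorname{Re}(z_1\theta)\bigr|^2+\bigl|du_2+i\varepsilon u_2\operatorname{Re}(h_t\theta)\bigr|^2 .
$$

Here $\varepsilon>0$ is fixed, $0\le t\le\pi/2$, and

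$$
\theta=z_1\,dz_2-z_2\,dz_1,\qquad h_t=iz_1\cos t+z_2\sin t .
$$

The use of torus actions to produce isospectral metrics goes back to Gordon [G1]. Her deformations in [G2] are built from families of linear maps $\mathbf R^2\to\mathfrak{so}(m)$ that are pointwise conjugate but inequivalent, whose existence is proved in [GW]. To distinguish the metrics, she shows that the torus is generically maximal in the isometry group, and then applies the non-isometry theorems of [GW] and [GGSWW] to an invariant submanifold. Szabó [Sz] independently found isospectral pairs on balls and spheres by another method.

The closest earlier work is that of Schueth [Sc3]. She simplified the isospectrality criterion and obtained pairs on $S^5$. From maps $\mathbf R^2\to\mathfrak{su}(m)$ she also obtained continuous families on the odd-dimensional spheres of dimension at least $7$ and on the balls they bound. Her non-isometry criterion, which also applies to Gordon's examples, again passes through maximal tori. To use it, one checks a genericity condition and compares curvature forms modulo a group of isometries of the orbit space.

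We keep Schueth's isospectrality criterion and reprove the case we need. The idea of distinguishing isospectral metrics by their scalar curvature is also borrowed. It appears in [GGSWW], and $\int\operatorname{scal}^2$ is among the invariants used on other manifolds in [Sc1] and [Sc2].

What appears to be new is the family itself, in which linear forms on $\mathbf C^2$ take the place of matrices. The only $SU(2)$-invariant of such a form is its length, so the required algebra is the identity $\cos^2t+\sin^2t=1$. The form $\theta$ is chosen so that the scalar curvature takes only a few lines to compute. We need no existence theorem for families of matrices, no genericity condition and no information about isometry groups, and all dimensions are treated at once.

Section 1 contains the isospectrality criterion. In Section 2 we introduce the metrics attached to linear forms and compute their scalar curvature. Section 3 specifies the deformation and proves the theorem.

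## Section 1. Technique for proving isospectrality

**1.1 Background and Notation.** Fix $N\ge8$ and put $n=N-1$. Write the points of $\mathbf R^N=\mathbf C^2\times\mathbf C^2\times\mathbf R^{N-8}$ as $(z,u,y)$. Let $D$ be the closed unit ball and $S$ its boundary. Let $M$ stand for either one, with its standard metric $g_0$. Unless otherwise indicated, norms and integrals refer to $g_0$.

The torus $T=\mathbf R^2/2\pi\mathbf Z^2$ acts on $M$ by $u\mapsto(e^{i\varphi_1}u_1,e^{i\varphi_2}u_2)$, with generating vector fields $Z_1,Z_2$. The group $SU(2)$ acts on the variable $z$. These two actions commute and preserve $g_0$.

Let $\lambda=(\lambda_1,\lambda_2)$ be a pair of smooth real $1$-forms on the $z$-space $\mathbf C^2$, pulled back to $M$. Set

$$
g_\lambda=|dz|^2+|dy|^2+|du_1+iu_1\lambda_1|^2+|du_2+iu_2\lambda_2|^2. \tag{1.1}
$$

Thus $g_\lambda(X,X)=|X+LX|^2$, where $L$ is the endomorphism of $TM$ given by $LX=\lambda_1(X)Z_1+\lambda_2(X)Z_2$. Since $\lambda_j(Z_k)=0$, we have $L^2=0$. So $\mathrm{Id}+L$ has determinant $1$ and inverse $\mathrm{Id}-L$. It follows that $g_\lambda$ is a smooth $T$-invariant Riemannian metric on $M$, and that

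$$
d\mathrm{vol}_{g_\lambda}=d\mathrm{vol}_{g_0},\qquad |df|_{g_\lambda}=|df-(Z_1f)\lambda_1-(Z_2f)\lambda_2| \tag{1.2}
$$

for complex-valued functions $f$. For $m\in\mathbf Z^2$ write $m\cdot\lambda=m_1\lambda_1+m_2\lambda_2$.

**1.2 Theorem.** *Let $\lambda$ and $\lambda'$ be two such pairs. Suppose that for every $m\in\mathbf Z^2$ there is an $A_m\in SU(2)$ with $A_m^*(m\cdot\lambda)=m\cdot\lambda'$. Then $g_\lambda$ and $g_{\lambda'}$ are isospectral on $S$, and they are Dirichlet and Neumann isospectral on $D$.*

This is a special case of [Sc3, Theorem 1.6], which derives from [G2, Theorem 1.2]. We follow Schueth in working with quadratic forms.

*Proof.* Let $\mathcal H$ be the complex Sobolev space $H^1(M)$ in the closed and Neumann cases, and $H^1_0(D)$ in the Dirichlet case. By (1.2) and the min-max principle, the spectrum of $g_\lambda$ is determined by the two quadratic forms

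$$
\int_M|f|^2\qquad\text{and}\qquad E_\lambda(f)=\int_M|df|^2_{g_\lambda}
$$

on $\mathcal H$. By Fourier decomposition under $T$, the spaces

$$
\mathcal H_m=\{f\in\mathcal H: f(\varphi\cdot x)=e^{i(m_1\varphi_1+m_2\varphi_2)}f(x)\text{ for all }\varphi\in T\},\qquad m\in\mathbf Z^2,
$$

span a dense subspace of $\mathcal H$. They are mutually orthogonal for the $L^2$ product, for $E_\lambda$ and for $E_{\lambda'}$, because all three are $T$-invariant.

For $f\in\mathcal H_m$ we have $Z_kf=im_kf$, so (1.2) gives

$$
E_\lambda(f)=\int_M|df-if\,m\cdot\lambda|^2 .
$$

The map $A_m$ is a $g_0$-isometry commuting with $T$. Hence $f\mapsto f\circ A_m$ is a bijection of $\mathcal H_m$ that preserves the $L^2$ norm, and

$$
E_{\lambda'}(f\circ A_m)=\int_M\bigl|A_m^*(df-if\,m\cdot\lambda)\bigr|^2=E_\lambda(f).
$$

The direct sum of these bijections therefore extends to an isomorphism of $\mathcal H$ that preserves the $L^2$ norm and carries $E_\lambda$ to $E_{\lambda'}$. ∎

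## Section 2. Construction of the metrics and their scalar curvature

**2.1 Notation.** For a complex linear form $h=a_1z_1+a_2z_2$, put $\|h\|^2=|a_1|^2+|a_2|^2$. The symbol $|h|$ is reserved for the pointwise absolute value. Define the real $1$-form

$$
\alpha_h=\operatorname{Re}(h\theta),\qquad\text{where }\theta=z_1\,dz_2-z_2\,dz_1 .
$$

It depends $\mathbf R$-linearly on $h$. Since $\theta$ is $SU(2)$-invariant, $A^*\alpha_h=\alpha_{h\circ A}$ for $A\in SU(2)$. Every unit vector $(a_1,a_2)$ is the first row of a matrix in $SU(2)$. Therefore

$$
\|h\|=\|h'\|\quad\Longrightarrow\quad h'=h\circ A\ \text{ and }\ \alpha_{h'}=A^*\alpha_h\ \text{ for some }A\in SU(2). \tag{2.1}
$$

We shall use the metrics $g_\lambda$ with $\lambda=(\alpha_h,\alpha_{h'})$. To tell them apart in Section 3, we need their scalar curvature on $S$.

We norm $2$-forms so that the products $e^i\wedge e^j$, $i<j$, from an orthonormal coframe are orthonormal. We write $|\omega|_S$ for the norm of the restriction of a $2$-form $\omega$ to the round sphere $S$.

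**2.2 Lemma.** *For any pair $\lambda$ as in 1.1, the scalar curvature of $(S,g_\lambda)$ is*

$$
\operatorname{scal}(g_\lambda)=n(n-1)-\tfrac12\bigl(|u_1|^2\,|d\lambda_1|_S^2+|u_2|^2\,|d\lambda_2|_S^2\bigr).
$$

This is the classical Kaluza–Klein formula, a case of O'Neill's formulas for Riemannian submersions (see [B, Chapter 9]). We include a proof for completeness.

*Proof.* For a local orthonormal frame $(e_i)$ of any metric, put $c_{ijl}=\langle[e_i,e_j],e_l\rangle$ and $\tau_i=\sum_jc_{ijj}$. The scalar curvature has the standard expression

$$
\operatorname{scal}=\sum_i\bigl(2e_i(\tau_i)-\tau_i^2\bigr)-\tfrac14\sum_{i,j,l}\bigl(c_{ijl}^2+2c_{ijl}c_{ilj}\bigr). \tag{2.2}
$$

(To check it, sum $\operatorname{Ric}(X,X)=\operatorname{div}\nabla_XX-X(\operatorname{div}X)-\operatorname{tr}(\nabla X\circ\nabla X)$ over $X=e_i$. Koszul's formula gives $2\langle\nabla_{e_j}e_i,e_l\rangle=-c_{ijl}-c_{ilj}-c_{jli}$, so that $\operatorname{div}e_i=-\tau_i$ and $\sum_i\nabla_{e_i}e_i=\sum_i\tau_ie_i$.)

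By continuity we may work where $u_1u_2\ne0$. Write $u_k=r_ke^{i\varphi_k}$. This part of $S$ is a product $B\times T$, and (1.1) becomes

$$
g_\lambda=g_B+r_1^2(d\varphi_1+\lambda_1)^2+r_2^2(d\varphi_2+\lambda_2)^2 .
$$

Here $g_B$, $r_k$ and $\lambda_k$ are defined on $B$, and $g_B$ does not depend on $\lambda$. Let $(X_p)$ be a local orthonormal frame of $B$. The fields $Y_p=X_p-\sum_k\lambda_k(X_p)Z_k$ and $V_k=Z_k/r_k$ form a $g_\lambda$-orthonormal frame, with

$$
\begin{gathered}
{}[Y_p,Y_q]=\sum_s g_B([X_p,X_q],X_s)\,Y_s-\sum_k r_k\,d\lambda_k(X_p,X_q)\,V_k,\\
[Y_p,V_k]=-X_p(\log r_k)\,V_k,\qquad [V_1,V_2]=0 .
\end{gathered}
$$

All the coefficients are functions on $B$. On such functions $Y_p$ acts as $X_p$ and $V_k$ acts as zero.

The only coefficients that depend on $\lambda$ are the $\langle[Y_p,Y_q],V_k\rangle$. They occur in no $\tau_i$, and in the products $c_{ijl}c_{ilj}$ they are multiplied by $\langle[Y_p,V_k],Y_q\rangle=0$. Hence (2.2) gives

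$$
\operatorname{scal}(g_\lambda)-\operatorname{scal}(g_0)=-\tfrac14\sum_{p,q,k}r_k^2\,d\lambda_k(X_p,X_q)^2=-\tfrac12\sum_kr_k^2\,|d\lambda_k|_S^2 .
$$

Since $\operatorname{scal}(g_0)=n(n-1)$, this is the assertion. ∎

**2.3 Proposition.** *For $\lambda=(\alpha_h,\alpha_{h'})$, the scalar curvature of $(S,g_\lambda)$ is*

$$
\operatorname{scal}(g_\lambda)=n(n-1)-\tfrac92\,(2-|z|^2)\bigl(|u_1h|^2+|u_2h'|^2\bigr).
$$

*Proof.* Let $\Omega=dz_1\wedge dz_2$. Then $d\theta=2\Omega$ and $dh\wedge\theta=h\Omega$, so

$$
d\alpha_h=3\operatorname{Re}(h\Omega).
$$

The forms $\operatorname{Re}\Omega$ and $\operatorname{Im}\Omega$ are orthogonal, and each has squared norm $2$. Thus $|d\alpha_h|^2=18|h|^2$ in $\mathbf R^N$.

The unit normal $\nu$ of $S$ is the position vector, and $\iota_\nu\Omega=\theta$. So $\iota_\nu d\alpha_h=3\operatorname{Re}(h\theta)$, which has squared norm $9|h|^2|z|^2$. Therefore

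$$
|d\alpha_h|_S^2=|d\alpha_h|^2-|\iota_\nu d\alpha_h|^2=9(2-|z|^2)|h|^2 .
$$

The same holds for $h'$. Now apply Lemma 2.2. ∎

## Section 3. The isospectral deformation

**3.1 Notation.** Fix $\varepsilon>0$. For $t\in[0,\pi/2]$ let

$$
h_t=iz_1\cos t+z_2\sin t,\qquad\lambda^t=(\alpha_{\varepsilon z_1},\alpha_{\varepsilon h_t}),\qquad g_{\varepsilon,t}=g_{\lambda^t}.
$$

These are the metrics displayed in the introduction.

**3.2 Theorem.** *The metrics $g_{\varepsilon,t}$, $0\le t\le\pi/2$, are isospectral on $S$, and they are Dirichlet and Neumann isospectral on $D$.*

*Proof.* For $m\in\mathbf Z^2$ we have $m\cdot\lambda^t=\varepsilon\,\alpha_{m_1z_1+m_2h_t}$. The number

$$
\|m_1z_1+m_2h_t\|^2=|m_1+im_2\cos t|^2+m_2^2\sin^2t=m_1^2+m_2^2
$$

does not depend on $t$. By (2.1), any two of the pairs $\lambda^t$ satisfy the hypothesis of Theorem 1.2. ∎

**3.3 Theorem.** *The metrics $g_{\varepsilon,t}$, $0\le t\le\pi/2$, are pairwise non-isometric, both on $S$ and on $D$.*

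*Proof.* An isometry between two of the balls restricts to an isometry between their boundaries, so it suffices to treat $S$. Every $g_{\varepsilon,t}$ has the round volume element, by (1.2). Hence

$$
I(t)=\int_S\bigl(n(n-1)-\operatorname{scal}(g_{\varepsilon,t})\bigr)^2
$$

is an isometry invariant. We show that it is strictly decreasing.

Put $\rho=2-|z|^2$ and $w=\rho^2|u_1u_2|^2$. By Proposition 2.3,

$$
\frac{4\,I(t)}{81\,\varepsilon^4}=\int_S\rho^2|u_1z_1|^4+\int_S\rho^2|u_2h_t|^4+2\int_Sw\,|z_1|^2|h_t|^2 .
$$

The first integral does not involve $t$. The second is independent of $t$ by (2.1), since $\|h_t\|=1$. In the third, substitute

$$
|h_t|^2=|z_2|^2+\bigl(|z_1|^2-|z_2|^2\bigr)\cos^2t+\operatorname{Re}(iz_1\bar z_2)\sin2t .
$$

The last summand is odd in $z_2$, so it contributes nothing to the integral. The right-hand side of the formula for $I(t)$ is therefore a constant plus $C\cos^2t$, where

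$$
C=2\int_Sw\,|z_1|^2\bigl(|z_1|^2-|z_2|^2\bigr)=\int_Sw\,\bigl(|z_1|^2-|z_2|^2\bigr)^2>0 .
$$

The second equality comes from interchanging $z_1$ and $z_2$. Thus $I$ is strictly decreasing on $[0,\pi/2]$. ∎

**3.4 Corollary.** *The theorem stated in the introduction holds. Moreover, given $\delta>0$, the families can be chosen with all sectional curvatures in $(1-\delta,1+\delta)$ on the sphere and in $(-\delta,\delta)$ on the ball.*

*Proof.* For each $\varepsilon>0$, Theorems 3.2 and 3.3 show that $t\mapsto g_{\varepsilon,t}$ is a family of isospectral, pairwise non-isometric metrics, on $S=S^{N-1}$ and on $D\subset\mathbf R^N$. Here $N\ge 8$ is arbitrary.

The coefficients of $g_{\varepsilon,t}$ on $\mathbf R^N$ are polynomials in $\varepsilon$, $\cos t$, $\sin t$ and the real coordinates, and at $\varepsilon=0$ they are the Euclidean ones. So the family is smooth in $t$. As $\varepsilon\to0$ it converges to $g_0$ in the $C^\infty$ topology on $D$ and on $S$, uniformly in $t$. The curvature bounds follow, because sectional curvature depends continuously on the $2$-jet of the metric. ∎

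**3.5 Remarks.** (i) The forms $z_1$ and $h_t$ are an orthonormal basis of a real plane in the dual of $\mathbf C^2$, and $t$ is the Kähler angle of that plane. Each Fourier mode of $T$ involves only one vector of the plane, and so cannot detect the angle. The square of the scalar curvature involves two vectors at once, and does detect it.

(ii) Corollary 3.4 contains the main theorem of [G2] and its Corollary 3.10. Gordon also observes, in [G2, Remark 3.11], that her own metrics lie in isospectral families with many parameters. That further observation rests on the dimension count of [GW] and is not reproved here.

## References

[B] A. L. Besse, *Einstein Manifolds*, Springer, Berlin, 1987.

[G1] C. S. Gordon, *Isospectral closed Riemannian manifolds which are not locally isometric, II*, in Geometry of the Spectrum, Contemp. Math. **173**, Amer. Math. Soc., 1994, 121–131.

[G2] C. S. Gordon, *Isospectral deformations of metrics on spheres*, Invent. Math. **145** (2001), 317–331; arXiv:math/0005156.

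[GGSWW] C. S. Gordon, R. Gornet, D. Schueth, D. L. Webb and E. N. Wilson, *Isospectral deformations of closed Riemannian manifolds with different scalar curvature*, Ann. Inst. Fourier (Grenoble) **48** (1998), 593–607.

[GW] C. S. Gordon and E. N. Wilson, *Continuous families of isospectral Riemannian metrics which are not locally isometric*, J. Differential Geom. **47** (1997), 504–529.

[Sc1] D. Schueth, *Continuous families of isospectral metrics on simply connected manifolds*, Ann. of Math. **149** (1999), 287–308.

[Sc2] D. Schueth, *Isospectral manifolds with different local geometries*, J. Reine Angew. Math. **534** (2001), 41–94; arXiv:math/0102123.

[Sc3] D. Schueth, *Isospectral metrics on five-dimensional spheres*, J. Differential Geom. **58** (2001), 87–111; arXiv:math/0102126.

[Sz] Z. I. Szabó, *Isospectral pairs of metrics on balls, spheres, and other manifolds with different local geometries*, Ann. of Math. **154** (2001), 437–475; arXiv:math/0011033.

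[T] S. Tanno, *A characterization of the canonical spheres by the spectrum*, Math. Z. **175** (1980), 267–274.
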